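\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Large cardinals, Suslin trees and the Erd\H{o}s-P\'osa property]{Large cardinals, Suslin trees and the Erd\H{o}s-P\'osa property for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A class $\cG$ of graphs has the $\kappa$-Erd\H{o}s-P\'osa property ($\kappa$-EPP) if every graph either contains $\kappa$ disjoint members of $\cG$ or has a set of fewer than $\kappa$ vertices meeting all of them. Krill established this property for infinite graphs under a well-quasi-ordering hypothesis. We study what remains true without that hypothesis.

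For subgraphs there is a sharp threshold, the first $\omega$-Erd\H{o}s cardinal $\kappa(\omega)$. If $\kappa\geq\kappa(\omega)$, then every class of graphs with tree-decompositions into finite parts has the $\kappa$-EPP. If $\kappa<\kappa(\omega)$, then a single rayless tree fails to have it.

For minors and topological minors we prove the $\kappa$-EPP for every connected graph of regular uncountable size $\kappa$, provided that the graph has a tree-decomposition into finite parts or that there is no $\kappa$-Suslin tree. For arbitrary connected graphs of size $\aleph_1$ the $\aleph_1$-EPP is independent of ZFC, and there are connected counterexamples of size $\kappa^+$ in ZFC. These results settle six problems of Krill.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $\kappa$-Erd\H{o}s-P\'osa property}

By the theorem of Erd\H{o}s and P\'osa \cite{EP}, a graph without many disjoint cycles has a small set of vertices that meets all its cycles. Krill \cite{Krill} began the study of such dualities when the graphs to be packed are infinite.

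\begin{defn}
Let $\kappa$ be an infinite cardinal. A class $\cG$ of graphs has the \emph{$\kappa$-EPP} if every graph $\Gamma$ has
\begin{itemize}
\item $\kappa$ disjoint subgraphs isomorphic to members of $\cG$, or
\item a set of fewer than $\kappa$ vertices that meets every such subgraph.
\end{itemize}
\end{defn}

The ordinary \emph{EPP} asks instead, for some function $f$ and all $k\in\NN$, for $k$ disjoint subgraphs or at most $f(k)$ vertices. A graph $G$ has one of these properties if $\{G\}$ does. We write $\cT(G)$ and $\cM(G)$ for the classes of graphs that have $G$ as a topological minor and as a minor, respectively.

Krill's main theorem for uncountable $\kappa$ \cite[Theorem 1.9]{Krill} gives the $\kappa$-EPP for a graph $G$ under two hypotheses: $G$ has a tree-decomposition into finite parts, and its induced subgraphs are labelled well-quasi-ordered. The first hypothesis is mild. It holds for all trees, all rayless graphs and all graphs with a normal spanning tree. The second is very restrictive, and fails even for countable rayless trees. Most of the problems posed in \cite{Krill} concern what happens without it. We show that the answers depend on two classical objects of set theory, Erd\H{o}s cardinals and Suslin trees.

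\subsection{A sharp threshold}

The \emph{first $\omega$-Erd\H{o}s cardinal} $\kappa(\omega)$ is the least $\kappa$ with the following property: for every $2$-colouring of the finite subsets of $\kappa$ there is an infinite $A\subseteq\kappa$ such that the colour of a finite subset of $A$ depends only on its size. This is a large cardinal, much larger than the first inaccessible one. If it does not exist, we read `$\kappa<\kappa(\omega)$' as true for all $\kappa$. Our main result is:

\begin{thm}\label{thm:main}
Let $\kappa$ be an uncountable cardinal. If $\kappa\geq\kappa(\omega)$, then:
\begin{enumerate}[label=\upshape(\alph*)]
\item every class of graphs with tree-decompositions into finite parts has the $\kappa$-EPP;
\item $\cT(G)$ has the $\kappa$-EPP for every graph $G$ with such a tree-decomposition;
\item every tree of size $\kappa$ is a proper subgraph of itself;
\item there is no subgraph-antichain of $\kappa$ trees.
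\end{enumerate}
If $\kappa<\kappa(\omega)$, then all four statements fail. More precisely:
\begin{enumerate}[label=\upshape(\alph*$'$)]
\item some rayless tree of size $\kappa$ does not have the $\kappa$-EPP;
\item for some rayless graph $G$ of size $\kappa^+$, the class $\cT(G)$ does not have the $\kappa$-EPP;
\item some tree of size $\kappa$ is not a proper subgraph of itself;
\item there is a subgraph-antichain of $\kappa$ rayless trees of size $\kappa$.
\end{enumerate}
\end{thm}

So from $\kappa(\omega)$ onwards the well-quasi-ordering hypothesis can be deleted, for arbitrary classes of graphs of arbitrary sizes, while below $\kappa(\omega)$ it can never be deleted.

Problems 1.13, 1.16 and 1.17 of \cite{Krill} ask whether for every uncountable $\kappa$ there are a tree without the $\kappa$-EPP, a tree as in (c$'$), and an antichain of $\kappa$ trees of size at most $\kappa$. Krill found such trees assuming that there are no weakly inaccessible cardinals. Theorem \ref{thm:main} gives the exact answer:

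\begin{cor}
Each of these three problems has a positive answer if and only if there is no $\omega$-Erd\H{o}s cardinal.
\end{cor}

\subsection{Rayless trees}

Krill also asked whether these answers change for rayless trees \cite[Problem 1.18]{Krill}. By (a$'$) and (d$'$), the first and the third do not. The second does:

\begin{thm}\label{thm:rayless}
If $\kappa(\omega)$ exists, then there is an uncountable cardinal $\kappa<\kappa(\omega)$ such that every rayless tree of size $\kappa$ is a proper subgraph of itself.
\end{thm}

Thus in the model $V_{\kappa(\omega)}$ of ZFC, Problem 1.16 has a positive answer for trees and a negative one for rayless trees.

\subsection{Classes defined by topological minors and minors}

In \cite{Krill} it is left open whether $\cT(G)$ or $\cM(G)$ can ever fail the $\kappa$-EPP for uncountable $\kappa$ (Problem 1.20). For $|G|<\kappa$ both have the property by a greedy argument, so the first case of interest is $|G|=\kappa$. Although graphs of size $\kappa$ are far from being well-quasi-ordered by minors \cite{Komjath}, we obtain a general positive result:

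\begin{thm}\label{thm:connected}
Let $\kappa$ be regular and uncountable, and let $G$ be a connected graph of size at most $\kappa$. Suppose that $G$ has a tree-decomposition into finite parts, or that there is no $\kappa$-Suslin tree. Then $\cT(G)$ and $\cM(G)$ have the $\kappa$-EPP.
\end{thm}

The next two theorems show that none of the hypotheses can be omitted. The first of them answers Problem 1.20.

\begin{thm}\label{thm:zfc}
Let $\kappa$ be an uncountable cardinal. There is a graph $G$ such that neither $\cT(G)$ nor $\cM(G)$ has the $\kappa$-EPP. It can be chosen
\begin{enumerate}[label=\upshape(\roman*)]
\item connected and of size $\kappa^+$,
\item connected and of size $\kappa$, if $\kappa$ is singular, or
\item disconnected and of size $\kappa$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:diamond}
Assume $\diamondsuit$. Then there is a connected graph $G$ of size $\aleph_1$ such that neither $\cT(G)$ nor $\cM(G)$ has the $\aleph_1$-EPP.
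\end{thm}

Both $\diamondsuit$ and the non-existence of $\aleph_1$-Suslin trees are consistent with ZFC (see \cite{Jech}). Hence:

\begin{cor}
It is independent of ZFC whether $\cM(G)$ has the $\aleph_1$-EPP for every connected graph $G$ of size $\aleph_1$. The same holds for $\cT(G)$.
\end{cor}

\subsection{Comparing the results with earlier work}

The role of $\kappa(\omega)$ in the theory of quasi-orders was discovered by Shelah \cite{Shelah}, and the antichain statements (d) and (d$'$) should be regarded as his results translated to graphs. We quote his construction of labelled trees in Section \ref{sec:below}. For the bound in the other direction we give a short proof by elementary embeddings in Section \ref{sec:above}, because Theorem \ref{thm:rayless} needs it in that form. The use of a critical point there is familiar from the theory of virtual large cardinals \cite{GitmanSchindler}.

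To pass from this bound to the $\kappa$-EPP, we move branches of a tree-decomposition into their siblings. This idea comes from Bowler et al.\ \cite{Bowler} and Krill \cite{Krill}. We arrange the moves in one recursion, which treats regular and singular cardinals alike. The proof of Theorem \ref{thm:connected} is different, as it examines only the host graph. Its step from a long chain of components to a subdivided clique is in the spirit of Robertson, Seymour and Thomas \cite{RST}.

The last problem of \cite{Krill}, Problem 1.21, asks whether the $\kappa$-EPP, the $\mu$-EPP and the EPP are equivalent for graphs of size at least $\kappa\geq\mu$. They are not (Proposition \ref{prop:compare}). We do not characterise the individual graphs that have the EPP or the $\kappa$-EPP, so the two general problems \cite[Problems 1.3 and 1.7]{Krill} remain open. So does the following:

\begin{problem}
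Does Theorem \ref{thm:main}(b) hold for $\cM(G)$?
\end{problem}

\subsection{Ubiquity}

A class is \emph{ubiquitous} if every graph containing arbitrarily large finite sets of disjoint members contains an infinite such set. Andreae \cite{Andreae} proved that $\cT(G)$ is ubiquitous whenever $G$ is rayless and countable. Our construction shows that countability is essential:

\begin{cor}\label{cor:ubiquity}
There is a rayless graph $G$ of size $\aleph_1$ such that $\cT(G)$ is not ubiquitous.
\end{cor}

\section{Preliminaries}

We follow \cite{Diestel} for graph theory and \cite{Jech} for set theory. The \emph{size} of a graph is its number of vertices.

\subsection{Minors}

A \emph{model} $\varphi$ of $G$ in $\Gamma$ assigns disjoint non-empty connected \emph{branch sets} $\varphi(v)\subseteq V(\Gamma)$ to the vertices of $G$, so that the branch sets of adjacent vertices are joined by an edge.

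\begin{lemma}[Oporowski {\cite[Lemmas 1 and 3]{Oporowski}}]\label{lem:opo}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item Adding a dominating vertex to both $G$ and $\Gamma$ does not affect whether $G$ is a minor of $\Gamma$.
\item For every model $\varphi$ of $G$ in $\Gamma$ and every block $A$ of $G$ there is a block $B$ of $\Gamma$ such that the sets $\varphi(v)\cap V(B)$ for $v\in V(A)$ form a model of $A$ in $B$.
\end{enumerate}
\end{lemma}

\begin{thm}[Komj\'ath \cite{Komjath}]\label{thm:komjath}
For every uncountable $\lambda$ there is a minor-antichain of $2^\lambda$ graphs of size $\lambda$.
\end{thm}

\subsection{Labelled trees}

Trees are graph-theoretic trees, with a root at the bottom where one is needed. The \emph{level} of a node is its distance from the root. The \emph{branch} $\br(t)$ is the subtree consisting of $t$ and all nodes above it. A \emph{labelled tree} has a natural number assigned to each node. A \emph{homomorphism} of labelled trees preserves the root, the child relation and the labels. An \emph{embedding} is an injective homomorphism. We regard unlabelled rooted trees as having all labels $0$.

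\begin{thm}[Shelah \cite{Shelah}, see {\cite[Theorem 2.1]{GobelShelah}}]\label{thm:shelah}
For every infinite $\kappa<\kappa(\omega)$ there are $\kappa$ labelled trees of size at most $\kappa$ with no homomorphism from any of them to another.
\end{thm}

\subsection{Order trees}

An \emph{order tree} is a partial order in which the predecessors of each element are well-ordered. A \emph{$\kappa$-Suslin tree} is an order tree of height $\kappa$ without chains or antichains of size $\kappa$. The \emph{cone} above $t$ is the set of all $s\geq t$. The following fact is standard.

\begin{lemma}\label{lem:cone}
Let $\kappa$ be regular and let $S$ be an order tree of height $\kappa$ with no antichain of size $\kappa$. Then every down-closed $U\subseteq S$ of size $\kappa$ contains a cone.
\end{lemma}

\begin{proof}
The minimal elements of $S\setminus U$ form an antichain, so they lie below some level $\gamma<\kappa$. All levels have size less than $\kappa$, so $U$ has an element above level $\gamma$. The cone above this element lies in $U$.
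\end{proof}

\subsection{Indiscernibles}

If $\kappa(\omega)$ exists, then it is inaccessible, and every structure in a countable language whose universe includes $\kappa(\omega)$ has indiscernibles $\alpha_0<\alpha_1<\dots$ in $\kappa(\omega)$; see \cite[Chapter 17]{Jech}.

\begin{lemma}\label{lem:shift}
Suppose that $\kappa(\omega)$ exists, and let $p$ be any set. There are a regular $\theta>\kappa(\omega)$, a countable $M\prec H_\theta$ with $p\in M$, an elementary embedding $j\colon M\to M$ with $j(p)=p$, and an ordinal $\alpha\in M$ with $\alpha<j(\alpha)<\kappa(\omega)$.
\end{lemma}

\begin{proof}
Choose $\theta$ with $p\in H_\theta$, and expand $(H_\theta,\in,p)$ by Skolem functions. Let $M$ be the Skolem hull of indiscernibles $\alpha_0<\alpha_1<\dots$ in $\kappa(\omega)$. The map $\alpha_n\mapsto\alpha_{n+1}$ extends to the required embedding.
\end{proof}

\section{Propositions}

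Most of our counterexamples have the following strong form.

\begin{defn}[obstacle]
A graph $\Gamma$ is a \emph{$\kappa$-obstacle} for $G$ if any two copies of $G$ in $\Gamma$ meet, while $\Gamma-X$ contains a copy of $G$ whenever $|X|<\kappa$. It is a \emph{$\kappa$-obstacle for minors} if moreover any two models of $G$ in $\Gamma$ meet.
\end{defn}

A graph with a $\kappa$-obstacle has neither the $\kappa$-EPP nor the EPP. A $\kappa$-obstacle for minors shows the same for $\cT(G)$ and $\cM(G)$.

\begin{prop}\label{prop:compare}
Let $\mu<\kappa$ be infinite cardinals. Some graph of size $\kappa$ has the $\kappa$-EPP but neither the $\mu$-EPP nor the EPP. Another has the $\mu$-EPP and the EPP but not the $\kappa$-EPP.
\end{prop}

\begin{proof}
For every infinite $\nu$ there is a connected graph $G_\nu$ of size $\nu$ with a $\nu$-obstacle $\Gamma_\nu$. Indeed, take the ray if $\nu=\aleph_0$, and the graphs constructed for \cite[Theorem 1.11]{Krill} otherwise.

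First add $\kappa$ isolated vertices to $G_\mu$. The resulting graph $G$ has a $\mu$-obstacle, obtained from $\Gamma_\mu$ in the same way. If no set of fewer than $\kappa$ vertices meets all copies of $G$ in some graph, then we greedily find $\kappa$ disjoint copies of $G_\mu$. Half of them supply the isolated vertices for the other half. So $G$ has the $\kappa$-EPP.

Now let $G$ be the disjoint union of $\mu$ copies of $G_\kappa$. It contains $\mu$ disjoint copies of itself, so it has the $\mu$-EPP and the EPP. The disjoint union of $\mu$ copies of $\Gamma_\kappa$ shows that it does not have the $\kappa$-EPP.
\end{proof}

Write $G^{[\lambda]}$ for the graph obtained from $G$ by replacing each edge with $\lambda$ internally disjoint paths of length $2$. If $G$ is rayless, then so is $G^{[\lambda]}$.

\begin{prop}\label{prop:thick}
Let $G$ have no isolated vertices, and let $\lambda>|\Gamma|$ be infinite. Then every subdivision of $G^{[\lambda]}$ in $\Gamma^{[\lambda]}$ contains the vertex set of a copy of $G$ in $\Gamma$.
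\end{prop}

\begin{proof}
The vertices of $G$ have infinite degree in $G^{[\lambda]}$, so their images lie in $V(\Gamma)$. The images of adjacent vertices of $G$ are joined by $\lambda$ internally disjoint paths. One of these has no inner vertex in $V(\Gamma)$, so the two images are adjacent in $\Gamma$.
\end{proof}

\section{Trees without the $\kappa$-EPP}\label{sec:below}

Throughout this section, $\kappa<\kappa(\omega)$ is an infinite cardinal. Krill's counterexamples are built from graphs that are not proper subgraphs of themselves. By Theorem \ref{thm:rayless}, rayless trees of this kind are not always available. We go the opposite way and repeat every branch $\kappa$ times, so that a few additional neighbours in the host graph are of no use.

First we make Shelah's trees rayless by a standard rank argument (compare \cite[Section 9]{Ulrich}).

\begin{lemma}\label{lem:rayless}
The trees in Theorem \ref{thm:shelah} can be chosen rayless.
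\end{lemma}

\begin{proof}
For nodes $s,t$ of these trees, write $s\preceq_\gamma t$ if they have the same label and, for all $\delta<\gamma$ and each child $s'$ of $s$, there is a child $t'$ of $t$ with $s'\preceq_\delta t'$. These relations decrease as $\gamma$ grows, and there are only $\kappa$ nodes. So $\preceq_\gamma$ and $\preceq_{\gamma+1}$ coincide for some $\gamma<\kappa^+$. For this $\gamma$, if $s\preceq_\gamma t$, then we can construct a homomorphism $\br(s)\to\br(t)$ level by level.

For each tree $T$ of the family, let $T^*$ be the tree of all sequences $((t_0,\gamma_0),\dots,(t_n,\gamma_n))$ in which $t_0\dots t_n$ is a path starting at the root of $T$ and $\gamma=\gamma_0>\dots>\gamma_n$. Give such a sequence the label of $t_n$. Then $T^*$ is rayless, has size at most $\kappa$, and has a homomorphism to $T$.

A homomorphism $T^*\to U^*$ therefore yields a homomorphism $h\colon T^*\to U$. By induction on $\gamma_n$, every sequence $\sigma$ as above satisfies $t_n\preceq_{\gamma_n}h(\sigma)$. Applied to the root, this gives a homomorphism $T\to U$. Hence $T=U$.
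\end{proof}

Fix such rayless trees $T_\alpha$ for $\alpha<\kappa$. By adding a new root with label $0$ below each of them, we may assume that every root has a child. To each node $s$ other than a root, assign a number $\ell(s)\in\{2,4,8,\dots\}$, so that two nodes get the same number if and only if they agree in both level and label.

For a node $t$ of $T_\alpha$ we define a rooted tree $B(t)$. The definition is recursive, which is possible since $T_\alpha$ is rayless. Start with a root, called a \emph{copy} of $t$, and attach $\kappa$ leaves to it. Then, for each child $s$ of $t$, take $\kappa$ disjoint copies of $B(s)$ and join their roots to the copy of $t$ by new paths of length $\ell(s)$. Let $B_\alpha$ be the tree obtained for the root of $T_\alpha$. It is rayless and has size $\kappa$, and its vertices of infinite degree are exactly the copies of nodes.

\begin{lemma}\label{lem:B}
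Let $B$ be an induced copy of $B_\beta$ in a graph $\Gamma$. Suppose that only the root of $B$ has neighbours outside $B$, and that it has only finitely many of these. If a subgraph embedding $f\colon B_\alpha\to\Gamma$ maps the root into $B$, then $\alpha=\beta$ and $f$ maps the root to the root.
\end{lemma}

\begin{proof}
Let $x$ be a copy of $t\in T_\alpha$ with $f(x)\in B$. Then $f(x)$ has infinite degree, so it is a copy of some $t'\in T_\beta$. Let $s$ be a child of $t$. There are infinitely many internally disjoint paths of length $\ell(s)$ from $x$ up to copies of $s$. The image of one of them starts with an upward edge of $B$, and must then continue upwards. It ends at a copy of some $s'$ above $t'$. Thus
\[
\ell(s)=\sum_{t'<u\leq s'}\ell(u).
\]
The summands are distinct powers of $2$, so there is only one. Hence $s'$ is a child of $t'$ with the same level and label as $s$.

If $t$ is the root, then $s$ has level $1$, and so $t'$ is the root as well. Repeating the argument level by level gives a homomorphism $T_\alpha\to T_\beta$. Hence $\alpha=\beta$.
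\end{proof}

Let $G$ be the tree obtained from the disjoint union of all $B_\alpha$ by joining a new vertex $r$, its \emph{centre}, to their roots by paths of length $3$. It is rayless and has size $\kappa$.

\begin{lemma}\label{lem:pattern}
For every graph $J$ on the vertex set $\kappa$ there is a union $\Gamma$ of copies $G_i$ of $G$, for $i<\kappa$, such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item every vertex of $\Gamma$ lies in at most two of the $G_i$;
\item for $i\neq j$, the graphs $G_i$ and $G_j$ share a copy of some $B_\alpha$ if $ij\in E(J)$, and are disjoint otherwise;
\item every copy of $G$ in $\Gamma$ contains the roots of all the trees $B_\alpha$ of some $G_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an injection $\alpha\colon E(J)\to\kappa$. Start with disjoint copies $G_i$, and for every edge $ij$ identify the copies of $B_{\alpha(ij)}$ in $G_i$ and $G_j$. Then (i) and (ii) hold.

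The vertices of infinite degree in $\Gamma$ are the centres and the copies of nodes. Every path between two centres has length divisible by $6$. Every path between a centre and a copy of a node has odd length, and every path between two copies of nodes has even length.

Let $f\colon G\to\Gamma$ be a subgraph embedding. The root of $B_\alpha$ is joined to another vertex of infinite degree by a path of length $2^n$, for some $n\geq1$. So its image is not a centre. By Lemma \ref{lem:B}, its image is the root of one of the copies of $B_\alpha$ from the construction. Now $f(r)$ has infinite degree and is joined to all these images by paths of length $3$. So it is the centre of some $G_i$, and the images lie in this $G_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $\kappa<\kappa(\omega)$]
Apply Lemma \ref{lem:pattern} to the complete graph $J$. By (i), every set of fewer than $\kappa$ vertices misses some $G_i$. By (ii) and (iii), any two copies of $G$ meet. So $\Gamma$ is a $\kappa$-obstacle for $G$, which proves (a$'$).

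Let $\lambda=\kappa^+$. Every vertex of $\Gamma^{[\lambda]}$ lies in at most two of the graphs $G_i^{[\lambda]}$. By Proposition \ref{prop:thick}, any two subdivisions of $G^{[\lambda]}$ in $\Gamma^{[\lambda]}$ meet. This proves (b$'$).

By Lemma \ref{lem:B}, the trees $B_\alpha$ form a subgraph-antichain, which proves (d$'$). Finally, the proof of \cite[Theorem 1.15]{Krill} shows in ZFC that any subgraph-antichain of $\kappa$ trees of size $\kappa$ gives rise to a tree as in (c$'$).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ubiquity}]
Let $\kappa=\aleph_0$, and let $J$ be complete multipartite with classes of sizes $1,2,3,\dots$. Each class of size $n$ gives $n$ disjoint copies of $G^{[\aleph_1]}$ in $\Gamma^{[\aleph_1]}$. By Proposition \ref{prop:thick} and Lemma \ref{lem:pattern}, infinitely many disjoint subdivisions of $G^{[\aleph_1]}$ would give an infinite independent set in $J$. There is no such set.
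\end{proof}

\section{Embeddings between large trees}\label{sec:above}

In this section and the next we assume that $\mu:=\kappa(\omega)$ exists.

\begin{lemma}\label{lem:TjT}
Let $j\colon M\to M$ be as in Lemma \ref{lem:shift}. Then every labelled tree $T\in M$ embeds in $j(T)$.
\end{lemma}

\begin{proof}
We consider labelled trees in which the children of each node are well-ordered. Every tree in $M$ has such an ordering in $M$. Write $S\leq_\gamma S'$ if the roots have the same label and, for every $\delta<\gamma$, there is a strictly increasing map $h$ from the children of the root of $S$ to those of the root of $S'$ such that $\br(s)\leq_\delta\br(h(s))$ for all $s$.

On the set of branches of $S$ and $S'$, these relations decrease and become constant at some $\gamma<(|S|+|S'|+\aleph_0)^+$. If $S\leq_\gamma S'$ for this $\gamma$, then we can construct an embedding $S\to S'$ level by level. So it suffices to prove that $S\leq_\gamma j(S)$ for all $S\in M$ and all $\gamma<\theta$.

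Consider a counterexample with $\gamma$ minimal. As $\gamma$ is definable from $S$ and $j(S)$, it lies in $M$. The roots of $S$ and $j(S)$ have the same label, since $j$ fixes the natural numbers. So there is a $\delta<\gamma$ for which no map as above exists, and we can choose $\delta\in M$.

Define a partial map $h$ greedily. Let $h(s)$ be the least child of the root of $j(S)$ that exceeds $h(s')$ for all $s'<s$ and satisfies $\br(s)\leq_\delta\br(h(s))$, and stop if there is none. Then $h\in M$. As $h$ is not total, it is undefined at some child in $M$. Let $s$ be the least child in $M$ such that $h(s)$ is undefined or greater than $j(s)$.

All $s'<s$ in $M$ satisfy $h(s')\leq j(s')<j(s)$. Since $h$, $s$ and $j(s)$ lie in $M$, elementarity shows that $h(s')$ is defined and less than $j(s)$ for \emph{all} $s'<s$. Moreover, the minimality of $\gamma$ gives
\[
\br(s)\leq_\delta j(\br(s))=\br(j(s)).
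\]
So $j(s)$ is a candidate for $h(s)$. Hence $h(s)$ is defined and at most $j(s)$, a contradiction.
\end{proof}

\begin{cor}[compare \cite{Shelah}]\label{cor:wqo}
For every sequence $(T_\alpha:\alpha<\mu)$ of labelled trees there are $\alpha<\beta$ such that $T_\alpha$ embeds in $T_\beta$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:shift} with the sequence as $p$. Then $j(T_\alpha)=T_{j(\alpha)}$.
\end{proof}

Call a quasi-order $Q$ a \emph{$\mu$-wqo} if every sequence $(q_\alpha:\alpha<\mu)$ in $Q$ has indices $\alpha<\beta$ with $q_\alpha\leq q_\beta$. The \emph{weight} of $q\in Q$ is the cardinal $m(q):=|\{q'\in Q:q\leq q'\}|$.

\begin{lemma}\label{lem:weights}
Let $Q$ be a $\mu$-wqo.
\begin{enumerate}[label=\upshape(\roman*)]
\item For every regular $\lambda\geq\mu$, fewer than $\lambda$ elements have weight less than $\lambda$.
\item Fewer than $\mu$ cardinals occur as weights.
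\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\lambda$ elements have weight less than $\lambda$. Among them, choose $q_\alpha$ for $\alpha<\mu$ recursively so that $q_\alpha$ is above no earlier choice. This is possible, because by regularity fewer than $\lambda$ elements are excluded at each step. The resulting sequence contradicts our assumption on $Q$, which proves (i). For (ii), note that $q\leq q'$ implies $m(q)\geq m(q')$. So there is no sequence of length $\mu$ with strictly increasing weights.
\end{proof}

We will use the following observation twice:
\begin{equation}\label{eq:chain}\tag{$*$}
\parbox{0.85\textwidth}{If a node of a tree has distinct children $s_0,s_1,\dots$ such that each $\br(s_n)$ embeds in $\br(s_{n+1})$, then the tree is a proper subgraph of itself.}
\end{equation}
Indeed, these embeddings and the identity on the rest of the tree combine to an embedding whose image misses $s_0$.

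\begin{proof}[Proof of Theorem \ref{thm:rayless}]
Take $j\colon M\to M$ from Lemma \ref{lem:shift}, and let $\kappa$ be the least ordinal in $M$ that is moved by $j$. Then $\omega<\kappa<\mu$ and $j(\kappa)>\kappa$.

If $f\in M$ maps some $\nu<\kappa$ into $\kappa$, then $f$ and $j(f)$ have the same domain and agree on $M\cap\nu$. So $j(f)=f$ by elementarity. Such a map cannot be cofinal in $\kappa$, as it would then be cofinal in $j(\kappa)$. Hence $\kappa$ is a regular cardinal. In the same way, $j$ fixes every rooted tree in $M$ whose vertex set is an ordinal less than $\kappa$.

By elementarity it suffices to consider a rayless tree $T\in M$ of size $\kappa$. Starting at the root, move up to a child whose branch has size $\kappa$ for as long as possible. Since $T$ is rayless, we reach a node whose branch has size $\kappa$ while those of its children are smaller. By regularity it has $\kappa$ children. List their branches in a sequence $S=(S(\xi):\xi<\kappa)$, each renamed to have an ordinal less than $\kappa$ as its vertex set. We may choose $S\in M$. Put
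\[
S^*:=j(S)(\kappa)\qquad\text{and}\qquad A:=\{\xi<\kappa: S(\xi)\text{ embeds in }S^*\}.
\]
Both lie in $M$. By Lemma \ref{lem:TjT}, the tree $S^*$ embeds in $j(S^*)$. This says that $\kappa\in j(A)$. In particular, $A\neq\emptyset$.

Let $\xi\in A\cap M$. Then $j(S)(j(\xi))=j(S(\xi))=S(\xi)$ embeds in $j(S)(\kappa)$, and $\kappa$ is an element of $j(A)$ greater than $j(\xi)$. Since $j$ is elementary, there is an $\eta\in A$ greater than $\xi$ such that $S(\xi)$ embeds in $S(\eta)$. Since $M\prec H_\theta$, the same holds for every $\xi\in A$. Now \eqref{eq:chain} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to prove Theorem \ref{thm:main} for $\kappa\geq\mu$.

\subsection{Weights and deadlines}

Let $H$ be a graph with a tree-decomposition $(T,(V_t)_{t\in T})$ into finite parts. Write $H_t$ for the subgraph induced by the parts indexed by $\br(t)$. For a child $s$ of $t$, put $H_s^\circ:=H_s-V_t$. For distinct children these graphs are disjoint, and their neighbours lie in $V_t$.

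For children $s,s'$ of $t$, write $s\lesssim s'$ if there is a subgraph embedding of $H[V_t\cup V(H_s^\circ)]$ into $H$ that fixes $V_t$ pointwise and maps $H_s^\circ$ into $H_{s'}^\circ$. This is a quasi-order.

\begin{lemma}
The children of each node form a $\mu$-wqo under $\lesssim$.
\end{lemma}

\begin{proof}
Number the vertices within each part. Label every node $u$ other than the root by the numbered graph $H[V_u]$, together with all pairs $(a,b)$ such that the $a$th vertex of $V_u$ is the $b$th vertex of the part of its parent. There are only countably many such labels. By Corollary \ref{cor:wqo}, it suffices to show that $s\lesssim s'$ whenever $s,s'$ are children of $t$ and there is an embedding $e\colon\br(s)\to\br(s')$ of labelled trees.

Fix $V_t$ pointwise, and for each $u\in\br(s)$ send the $a$th vertex of $V_u$ to the $a$th vertex of $V_{e(u)}$. The nodes whose parts contain a given vertex form a subtree, so the labels ensure that this map is well defined. A vertex of $H_s^\circ$ is determined by the lowest node $u$ whose part contains it and by its number in $V_u$. For its image, the lowest such node is $e(u)$. So the map is injective and sends $H_s^\circ$ into $H_{s'}^\circ$. It preserves edges, because every edge with an end in $H_s^\circ$ lies in a part indexed by $\br(s)$.
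\end{proof}

The \emph{weight} $m(s)$ of a node $s$ is its weight among the children of its parent. By Lemma \ref{lem:weights}(i), for each $\nu\geq\mu$ at most $\nu$ children of a given node have weight $\nu$. Assign distinct ordinals $d(s)<\nu$ to these children $s$, and call $d(s)$ the \emph{deadline} of $s$. For an ordinal $\xi$, put
\[
\lambda_\xi:=\max(\mu,|\xi|^+).
\]
This cardinal is regular and uncountable. The \emph{$\xi$-cluster} of a node $s$ consists of all $u\geq s$ such that every $u'$ with $s<u'\leq u$ has weight less than $\lambda_\xi$. We need three facts.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Every $\xi$-cluster has size less than $\lambda_\xi$.
\item\label{D2} Every node has fewer than $\lambda_\xi$ children with a deadline at most $\xi$.
\item\label{D3} A node with a deadline at least $\xi$ has weight at least $\lambda_\xi$.
\end{enumerate}
Here \ref{D1} follows from Lemma \ref{lem:weights}(i), \ref{D2} follows from Lemma \ref{lem:weights}(ii), and \ref{D3} holds because $m(s)$ is a cardinal greater than $d(s)$ and at least $\mu$.

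\subsection{Making copies disjoint}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\cG$ be a class as in (a), and suppose that $\Gamma-X$ contains a copy of a member of $\cG$ whenever $|X|<\kappa$. We construct $\kappa$ disjoint copies in stages indexed by ordinals.

At any time we have chosen some graphs $H^i\in\cG$, each with a tree-decomposition into finite parts along a tree $T^i$. We take these trees to be disjoint. For each chosen $i$ we have:
\begin{itemize}
\item a subtree $U^i\subseteq T^i$ containing the root;
\item a subgraph embedding $f^i$ into $\Gamma$ of the graph induced by the parts indexed by $U^i$;
\item for each $t\in U^i$, a subgraph embedding $g_t\colon H^i_t\to\Gamma$ that agrees with $f^i$ on $V_t$.
\end{itemize}
The images of the $f^i$ are disjoint, and we call their vertices \emph{used}. No disjointness is required of the $g_t$. These objects are only ever extended, and at limits we take unions. A node of $T^i-U^i$ is \emph{pending} if its parent lies in $U^i$. We ensure that at the beginning of stage $\xi$,
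\begin{equation}\label{eq:inv}\tag{$\dagger$}
\textstyle\sum_i|U^i|<\lambda_\xi,\quad\text{and every pending node has a deadline at least }\xi.
\end{equation}
By \ref{D3}, all pending nodes then have weight at least $\lambda_\xi$. Throughout the stage this remains true, and fewer than $\lambda_\xi$ vertices are used. The stage has two parts.

\emph{Starting a new copy.} We do this only if $\xi<\kappa$. Then $\lambda_\xi\leq\kappa$, so there is a subgraph embedding $g$ of some $H^\xi\in\cG$ that avoids all used vertices. Let $U^\xi$ be the $\xi$-cluster of the root of $T^\xi$. Let $f^\xi$ and the maps $g_t$ for $t\in U^\xi$ be restrictions of $g$.

\emph{Serving pending nodes.} We \emph{serve} a pending node $s\in T^i$ with parent $t$ as follows. There are at least $\lambda_\xi$ children $s'$ of $t$ with $s\lesssim s'$. The images of the graphs $(H^i_{s'})^\circ$ under $g_t$ are disjoint, so one of them contains no used vertex. Let $h$ witness $s\lesssim s'$ for this $s'$. Add the $\xi$-cluster of $s$ to $U^i$, and extend $f^i$ by $g_t\circ h$. For each node $u$ of the cluster, let $g_u$ be the restriction of $g_t\circ h$ to $H^i_u$.

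The vertices added to the domain of $f^i$ lie in $(H^i_s)^\circ$, so their images were unused. Their neighbours in the old domain lie in $V_t$, where $g_t\circ h$ agrees with $f^i$. So $f^i$ is still a subgraph embedding. By the definition of a cluster, all new pending nodes have weight at least $\lambda_\xi$. In particular, they have deadlines.

The second part of the stage consists of $\omega$ rounds. In each round we serve, one after the other, all nodes that are pending at the start of the round and have a deadline at most $\xi$. By \ref{D1}, \ref{D2} and the regularity of the uncountable cardinal $\lambda_\xi$, fewer than $\lambda_\xi$ nodes are added during the entire stage. Afterwards every pending node has a deadline greater than $\xi$. So \eqref{eq:inv} holds for $\xi+1$. It also holds at a limit $\xi$, since $|\xi|<\lambda_\xi$ and $\lambda_\xi$ is regular.

No new copies are started from stage $\kappa$ onwards. Once $\xi$ also exceeds all deadlines in the trees $T^i$, no node is pending, and so $U^i=T^i$ for all $i<\kappa$. The graphs $f^i(H^i)$ are the required copies.
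\end{proof}

\subsection{The remaining statements}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)--(d)]
If $G$ has a tree-decomposition into finite parts, then so does each subdivision of $G$: add a leaf part for every subdivided edge. So (b) follows from (a), applied to the class of subdivisions of $G$.

A tree of size $\kappa\geq\mu$ has a node with at least $\mu$ children, because $\mu$ is regular and uncountable. Order these children by the embeddability of their branches. By Corollary \ref{cor:wqo} and Lemma \ref{lem:weights}(i), fewer than $\mu$ of them have weight less than $\mu$. So there is a child of weight at least $\mu$, and every such child lies below infinitely many others of this kind. Now (c) follows from \eqref{eq:chain}. Finally, (d) follows from Corollary \ref{cor:wqo}.
\end{proof}

\section{Packing minors of connected graphs}

Theorem \ref{thm:connected} follows from a statement about host graphs: any failure of the $\kappa$-EPP for connected subgraphs forces a rich topological minor.

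\begin{thm}\label{thm:host}
Let $\kappa$ be regular and uncountable, and let $\cF$ be a set of non-empty connected subgraphs of $\Gamma$. Suppose that $\cF$ has no $\kappa$ disjoint members, and that no set of fewer than $\kappa$ vertices meets all members. Then:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\Gamma$ contains a subdivision of every graph of size at most $\kappa$ that has a tree-decomposition into finite parts;
\item if there is no $\kappa$-Suslin tree, then $\Gamma$ contains a subdivision of $K_\kappa$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a set \emph{small} if it has size less than $\kappa$. Call $C\subseteq\Gamma$ \emph{rich} if no small set meets all members of $\cF$ contained in $C$. If $C$ is rich and $X$ is small, then fewer than $\kappa$ components of $C-X$ contain a member of $\cF$. By regularity, one of them is rich.

We define a continuous increasing sequence $(X_\alpha:\alpha<\kappa)$ of small vertex sets, starting with $X_0=\emptyset$. Given $X_\alpha$, let $\cS_\alpha$ be the set of rich components of $\Gamma-X_\alpha$. For each $C\in\cS_\alpha$, choose a small non-empty connected set $D_C\subseteq V(C)$ containing a neighbour of every vertex in $N(C)$. Obtain $X_{\alpha+1}$ from $X_\alpha$ by adding all these sets. Note that the sets $D_C$ chosen in the entire construction are pairwise disjoint.

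Under reverse inclusion, $\cS:=\bigcup_\alpha\cS_\alpha$ is an order tree with levels $\cS_\alpha$. Every node has successors on all higher levels. Incomparable nodes are disjoint subgraphs, so $\cS$ has no antichain of size $\kappa$. We use three further properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{h1} Two vertices that both lie in $N(C)$ for $\kappa$ many $C\in\cS$ are joined by $\kappa$ internally disjoint paths. Indeed, take one path through each $D_C$.
\item\label{h2} If $C'\subseteq C$ and $v\in N(C')\setminus V(C)$, then $v\in N(C)$.
\item\label{h3} Let $C\in\cS_\alpha$, and for each limit $\delta$ with $\alpha<\delta<\kappa$ let $C_\delta\in\cS_\delta$ be contained in $C$. Then some $v\in V(C)$ lies in $N(C_\delta)$ for $\kappa$ many $\delta$.
\end{enumerate}
To prove \ref{h3}, note that $C$ is connected and properly contains $C_\delta$. So there is a vertex $v_\delta\in N(C_\delta)\cap V(C)$. It lies in $X_\delta$, and hence in $X_\beta$ for some $\beta<\delta$. By Fodor's lemma, the same $\beta$ works for $\kappa$ many $\delta$. As $X_\beta$ is small, $\kappa$ many $v_\delta$ coincide.

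We first prove (ii). Here $\cS$ has a chain $(C_\alpha:\alpha<\kappa)$ with $C_\alpha\in\cS_\alpha$. Let $K$ be the set of vertices that lie in $N(C_\beta)$ for all sufficiently large $\beta$. By \ref{h3} and \ref{h2}, the set $K$ meets every $C_\alpha$. Since $K\subseteq\bigcup_\alpha X_\alpha$, it has size $\kappa$. By \ref{h1}, any two of its vertices are joined by $\kappa$ internally disjoint paths. So we can build a subdivided $K_\kappa$ with branch vertices in $K$, choosing one vertex or path at a time.

For (i), call a finite vertex set $K$ \emph{good} if $K\subseteq N(C')$ for all $C'$ in some cone of $\cS$. The empty set is good, and \ref{h1} applies to any two vertices of a good set. We claim:
\begin{enumerate}[label=(\arabic*),resume]
\item\label{h4} If $K$ is good and $Y$ is small, then $K\cup\{v\}$ is good for some $v\notin Y$.
\end{enumerate}
Choose $C$ in the cone for $K$, on a level so high that $C$ avoids $Y\cap\bigcup_\alpha X_\alpha$. By \ref{h3}, some $v\in V(C)$ lies in $N(C')$ for $\kappa$ many nodes $C'\subseteq C$. Then $v\in X_\gamma$ for some $\gamma$, and so $v\notin Y$. Consider the order tree of all nodes $C'\subseteq C$ on levels at least $\gamma$. By \ref{h2}, those with $v\in N(C')$ form a down-closed subset. It has size $\kappa$, so by Lemma \ref{lem:cone} it contains a cone. This proves \ref{h4}.

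Now let $H$ be a graph as in (i). For $x\in V(H)$, let $t(x)$ be the lowest node whose part contains $x$. Fix a linear order of $V(H)$. Write $x\prec y$ if $t(x)<t(y)$, or if $t(x)=t(y)$ and $x$ comes first in the linear order. The $\prec$-predecessors of each vertex form a finite chain, and adjacent vertices are comparable. Enumerate $V(H)$ in order type at most $\kappa$ so that each vertex comes after its predecessors.

We embed the vertices in this order, so that the image of each vertex forms a good set with the images of its predecessors. When we reach $x$, only a small set of vertices has been used, and the images of the predecessors of $x$ form a good set. By \ref{h4} we find an unused image for $x$. The earlier neighbours of $x$ are among its predecessors, so by \ref{h1} we can join their images to that of $x$ by new paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
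Suppose that $\Gamma$ witnesses the failure of the $\kappa$-EPP for $\cT(G)$ or $\cM(G)$. As $G$ is connected, every member of this class has a connected subgraph in the class. So Theorem \ref{thm:host} applies to the connected subgraphs of $\Gamma$ in the class. Under either hypothesis, $\Gamma$ contains a subdivision of the disjoint union of $\kappa$ copies of $G$, a contradiction.
\end{proof}

\section{Minors without the $\kappa$-EPP}

\subsection{Counterexamples in ZFC}

Making many copies of a graph meet pairwise creates a large clique minor, through which a model could combine parts of different copies. We prevent this by giving the shared vertices more neighbours than there are shared vertices.

Let $\nu<\lambda$ be infinite cardinals. Modify each graph in the antichain of Theorem \ref{thm:komjath} as follows: add a dominating vertex, take $\lambda$ disjoint copies of the result, and add three more dominating vertices. We call the resulting graphs \emph{petals}. By Lemma \ref{lem:opo}(i) they again form a minor-antichain. Each is $3$-connected, has size $\lambda$, and contains $\lambda$ disjoint edges.

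Take the complete bipartite graph with classes $A$ and $B$, where $|A|=\nu$ and $|B|=\lambda$. For each of its edges $e$, take a different petal $P_e$ and identify one edge of $P_e$ with $e$. Call the result $G(\nu,\lambda)$. It is $2$-connected and has size $\lambda$.

Next take copies $G^i$ of this graph for $i<\nu$, and write $x^i$ for the copy of $x$ in $G^i$. Choose distinct vertices $a_{ij}\in A$ for $i<j<\nu$, and identify $a_{ij}^i$ with $a_{ij}^j$. Call the result $\Gamma(\nu,\lambda)$.

In both graphs, the \emph{frame} is the union of the complete bipartite graphs. The two vertices of a petal that lie in the frame are its \emph{attachments}, and the others form its \emph{interior}.

\begin{lemma}\label{lem:petal}
For every model of a petal $P$ in $G(\nu,\lambda)$ or $\Gamma(\nu,\lambda)$, one of the attached petals is a copy of $P$ and meets all branch sets.
\end{lemma}

\begin{proof}
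The attachments of each petal are adjacent. So if all branch sets met the frame, then their intersections with the frame would form a model of $P$. This is impossible, because $\nu$ vertices cover all edges of the frame.

Hence some branch set lies in the interior of an attached petal $Q$. At most two branch sets contain an attachment of $Q$. As $P$ is $3$-connected, all the others lie in the interior of $Q$. So all branch sets meet $Q$, and their intersections with $Q$ form a model of $P$. Since the petals form an antichain, $Q$ is a copy of $P$.
\end{proof}

\begin{lemma}\label{lem:obstacle}
$\Gamma(\nu,\lambda)$ is a $\nu$-obstacle for minors of $G(\nu,\lambda)$.
\end{lemma}

\begin{proof}
Each vertex lies in at most two of the $G^i$, so every set of fewer than $\nu$ vertices misses one of them. It remains to show that every model $\varphi$ contains $\{a^i:a\in A\}$ for some $i$.

Let $a\in A$ and $b\in B$. By Lemma \ref{lem:petal}, both $\varphi(a)$ and $\varphi(b)$ meet the copy of $P_{ab}$ in some $G^i$. For the same reason, both also meet copies of other petals. So each of them contains one of the attachments $a^i,b^i$.

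The set $Z$ of all copies of vertices of $A$ has size $\nu<\lambda$. So we can fix $b\in B$ with $\varphi(b)\cap Z=\emptyset$. Each component of $\Gamma(\nu,\lambda)-Z$ contains at most one vertex of the frame. Hence $\varphi(b)$ contains $b^i$ for only one index $i$, and by the previous paragraph $a^i\in\varphi(a)$ for all $a\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
(i) Take $G(\kappa,\kappa^+)$.

(ii) Let $(\nu_\xi:\xi<\cf\kappa)$ be infinite cardinals less than $\kappa$ and cofinal in $\kappa$. Construct graphs $G_\xi=G(\nu_\xi,\kappa)$, using no petal twice. Obtain $G$ from their disjoint union by joining a new vertex to one vertex of each $G_\xi$. Let $\Gamma_\xi$ consist of $\nu_\xi$ copies of $G$, whose subgraphs $G_\xi$ are glued together to form $\Gamma(\nu_\xi,\kappa)$.

By Lemma \ref{lem:petal}, $G_\xi$ is not a minor of $G_\eta$ for $\eta\neq\xi$. So by Lemma \ref{lem:opo}(ii), every model of $G$ in $\Gamma_\xi$ contains a model of $G_\xi$ in $\Gamma(\nu_\xi,\kappa)$. Hence $\Gamma_\xi$ is a $\nu_\xi$-obstacle for minors of $G$. The disjoint union of all $\Gamma_\xi$ therefore contains at most $\cf\kappa<\kappa$ disjoint models of $G$. But every set of fewer than $\kappa$ vertices misses a copy of $G$ in some $\Gamma_\xi$.

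(iii) Fix a minor-antichain of $\kappa$ many $2$-connected graphs of size $\kappa$. A \emph{bow} consists of two of these graphs sharing a single vertex, its \emph{knot}. We use each member of the antichain in at most one bow. Let $G_*$ be a star with $\kappa$ leaves, each of which is the knot of its own bow. Let $G$ be the disjoint union of $G_*$ and further bows $W_{ij}=W_{ji}$, one for each pair of distinct $i,j<\kappa$.

For $i<\kappa$, take a copy of $G_*$ and partition the leaves of its star into sets $L_{ij}$ of size $\kappa$, for $j\neq i$. At each vertex of $L_{ij}$, attach a copy of $W_{ij}$ by its knot. Call the result $\Gamma_i$, and let $\Gamma$ be the disjoint union of all $\Gamma_i$.

A set $X$ of fewer than $\kappa$ vertices misses some $\Gamma_i$. For each pair $j,k$ it also misses a copy of $W_{jk}$ outside $\Gamma_i$. So $\Gamma-X$ contains a copy of $G$.

By Lemma \ref{lem:opo}(ii), the branch set of the knot of any bow meets copies of both blocks of that bow. Being connected, it contains the knot of a copy of that bow. So a model of $G_*$ contains all leaves of the star in some $\Gamma_i$, and a model of $W_{ij}$ contains a leaf of the star in $\Gamma_i$ or $\Gamma_j$. Two disjoint models of $G_*$, lying in $\Gamma_i$ and $\Gamma_j$, thus leave no room for $W_{ij}$. Hence any two models of $G$ meet.
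\end{proof}

\subsection{A counterexample from a Suslin tree}

We add new vertices on top of the branches of a tree, a device familiar from Thomas's minor-antichain \cite{Thomas}.

\begin{proof}[Proof of Theorem \ref{thm:diamond}]
Under $\diamondsuit$, the continuum hypothesis holds and there is a normal homogeneous $\aleph_1$-Suslin tree $S$ (see \cite{DevlinJohnsbraten}). Thus $S$ has one root, every node has $\aleph_0$ immediate successors and has successors on all higher levels, and the cones above any two nodes on the same level are isomorphic.

A \emph{gap} is a down-closed chain without an upper bound in $S$. Gaps are countable, so there are at most $\aleph_1$ of them. Obtain the order tree $S^+$ by adding each gap as a new maximal element directly above that chain. Let $G$ be the comparability graph of $S^+$. It is connected and has size $\aleph_1$. We use $G$ as its own host graph.

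\emph{For every countable $X$, the graph $G-X$ contains a copy of $G$.} Choose $\alpha<\omega_1$ above the heights of all elements of $X$, and a node $t\in S$ on level $\alpha+\omega$. Put $\beta:=\alpha+\omega+1$. Map the countably many nodes of $S$ below level $\beta$ injectively to predecessors of $t$ of height at least $\alpha$. Map the cones of $S^+$ above the nodes on level $\beta$ isomorphically to the cones above distinct immediate successors of $t$, leaving one of these cones free. Map the remaining gaps injectively into the free cone. Those gaps are adjacent only to nodes of $S$ below level $\beta$, whose images are adjacent to all other images. So we have defined a subgraph embedding that avoids $X$.

\emph{There are no $\aleph_1$ disjoint models of $G$ in $G$.} Every non-empty connected vertex set of $G$ has a least element. Given a model $\varphi$ and $t\in S$, let $\pi(t)=\pi_\varphi(t)$ be the least element of $\bigcup\{\varphi(x):x\in S^+,\ x\geq t\}$. This set has more than one element, so $\pi(t)\in S$. The map $\pi$ is order-preserving. Only countably many branch sets meet the first $\beta$ levels of $S$, for any $\beta<\omega_1$. Hence $\pi(t)$ has height at least $\beta$ for all but countably many $t$.

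Call a pair $(t,u)$ of nodes of $S$ \emph{full} for $\varphi$ if every node of $S$ above $u$ lies below $\pi(t')$ for some $t'\geq t$. Then $(t,u')$ is full for all $u'\geq u$. Moreover $\pi(t)\leq u$, because $\pi(t)$ is comparable with all immediate successors of $u$. The down-closure of $\pi(S)$ is uncountable. So by Lemma \ref{lem:cone} there is a node $u_\varphi$ that forms a full pair with the root. We claim:
\begin{equation}\label{eq:full}\tag{$\ddagger$}
\parbox{0.85\textwidth}{For every full pair $(t,u)$ and every $\beta<\omega_1$ there is a full pair $(t',u')$ with $t'\geq t$ and $u'\geq u$ such that $\pi(t')$ has height at least $\beta$.}
\end{equation}
Choose a level above $t$ on which $\pi$ takes only values of height at least $\beta$. For each of the countably many $t'\geq t$ on this level, consider the nodes above $u$ that lie below $\pi(t'')$ for some $t''\geq t'$. These sets cover the cone above $u$, so one of them is uncountable. By Lemma \ref{lem:cone} it contains a cone, which proves \eqref{eq:full}.

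Among any $\aleph_1$ models there are two, $\varphi$ and $\psi$, for which $u_\varphi$ and $u_\psi$ are comparable. We show that they meet. Let $N$ be a countable elementary submodel of a large $H_\theta$ containing $S$, $\varphi$ and $\psi$, and put $\delta:=N\cap\omega_1$. Enumerate level $\delta$ of $S$ as $y_0,y_1,\dots$. Applying \eqref{eq:full} in $N$, alternately to $\varphi$ and $\psi$, we find increasing sequences $(t_n)$, $(t'_n)$ and $(u_n)$ in $S\cap N$ such that:
\begin{itemize}
\item $(t_n,u_n)$ is full for $\varphi$, and $(t'_n,u_n)$ is full for $\psi$;
\item the heights of $\pi_\varphi(t_n)$ and of $\pi_\psi(t'_n)$ converge to $\delta$;
\item $u_n$ does not lie below $y_n$.
\end{itemize}
For the last condition, we replace $u_n$ by a suitable immediate successor. The down-closure $c$ of the nodes $u_n$ has order type $\delta$ and lies below no $y_n$. So $c$ is a gap.

The nodes $t_n$ have an upper bound $x$ in $S^+$. Every vertex of $\varphi(x)$ lies above all nodes $\pi_\varphi(t_n)$, and these are cofinal in $c$. Hence $\varphi(x)=\{c\}$. By the same argument, $\{c\}$ is a branch set of $\psi$.
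\end{proof}

\end{document}
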